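\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\bul}{\bullet}
\newcommand{\lo}{\longrightarrow}
\newcommand{\iso}{\overset{\sim}{\lo}}
\newcommand{\oX}{\overset{\circ}{X}}
\newcommand{\oS}{\overset{\circ}{S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\KX}{{\mathcal K}_{\oX/\oS}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\DRc}{{\rm DR}_{\rm conv}}
\newcommand{\IC}{{\rm IC}}
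\newcommand{\Perv}{{\rm Perv}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\res}{{\rm res}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Ac}{A_{\rm conv}}

\begin{document}
\title{Weight-filtered convergent complexes of SNCL schemes:\\
the case of coefficients in log isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

$${\rm ABSTRACT}$$
\noindent
Let $X$ be a simple normal crossing log scheme in characteristic $p>0$, possibly with a
horizontal divisor, over a $p$-adic formal family $S$ of log points. For every locally
free log convergent isocrystal $E$ on $X/S$ with nilpotent residues, we construct a
Steenbrink complex $\Ac(X/S,E)$ in the convergent topos of the underlying scheme.
Nakkajima's complex is the case where $E$ comes from the underlying scheme.
Over a finite field, when the components of $X$ are projective, we give the complex of
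an arbitrary locally free log $F$-isocrystal a canonical weight filtration.
Its graded pieces are sums of intersection complexes of pure $F$-isocrystals, and its
spectral sequence degenerates at $E_2$. No smoothing of $X$ is needed.
We also prove this for mixed coefficients in families.

$${\bf Contents}$$
\noindent\S1. Introduction\\
\S2. Isocrystals on closed strata\\
\S3. Convergent de Rham complexes of perverse objects\\
\S4. Convergent Steenbrink complexes with log coefficients\\
\S5. Frobenius structures and vanishing theorems\\
\S6. Purity\\
\S7. Weight filtrations and $E_2$-degeneration\\
References

\section{Introduction}

The $p$-adic weight spectral sequence of an SNCL (simple normal crossing log) scheme goes
back to Mokrane \cite{Mo} and Nakkajima \cite{N2}. In \cite{N1} Nakkajima obtained it from
a filtered complex in a convergent topos. We begin by recalling his result.

Let $\cV$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with
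perfect residue field $\kappa$ and fraction field $K$. Let $\pi\ne0$ lie in its maximal
ideal. Let $S$ be a flat $p$-adic formal family of log points over $\cV$, let $S_1$ be its
reduction modulo $\pi$, and let $X/S_1$ be an SNCL scheme. Write
$\epsilon\colon(X/S)_{\rm conv}\to(\oX/\oS)_{\rm conv}$ for the morphism forgetting the
log structures. Call an isocrystal $E$ on $X/S$ {\it unramified} if it is the pull-back of
a flat isocrystal on $\oX/\oS$. For unramified $E$, the main result of \cite{N1} is a
filtered complex
\[
(\Ac(X/S,E),P)\in{\rm D}^+{\rm F}(\KX)\quad\text{with}\quad
R\epsilon_*(E)\iso\Ac(X/S,E).
\]
Its graded pieces are sums of shifted restrictions of $E$ to intersections of components
of $\oX$. For proper $X$ and trivial $E$, the spectral sequence degenerates at $E_2$.

Most natural coefficients are not unramified. For example, the cohomology of a family over
$X$ which degenerates along the components has nonzero residues. The connection of such
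a coefficient does not preserve the filtration by the number of log poles, on which the
semi-purity theorem of \cite{N1} rests. In this paper we remove the restriction to
unramified coefficients. We also allow a relative SNCD (simple normal crossing divisor)
on $X$.

We define a category $\Perv(X)$ of systems of isocrystals on the closed strata of $X$,
a functor $\DRc\colon\Perv(X)\to D^+(\KX)$, and a nearby cycle object
$\Psi(E)\in\Perv(X)$. Set $\Ac(X/S,E):=\DRc(\Psi(E))[1]$.

\begin{theo}[{\bf Steenbrink complex with log coefficients}]\label{A}
Let $X/S_1$ be an SNCL scheme with a relative SNCD. Let $E$ be a locally free isocrystal
on $X/S$ with nilpotent residues.

$(1)$ There is a canonical isomorphism $R\epsilon_*(E)\iso\Ac(X/S,E)$ in $D^+(\KX)$.

$(2)$ Suppose that $E$ comes from a locally free isocrystal on $X/\oS$ with nilpotent
residues. Then the monodromy operator is induced by a nilpotent endomorphism $N$ of
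$\Psi(E)$. Suppose also that the cokernels of the powers of $N$ are locally free; this is
automatic if $\oS={\rm Spf}\,\cV$. Then the monodromy filtration gives
$(\Ac(X/S,E),M)\in{\rm D}^+{\rm F}(\KX)$, and $N^k\colon\gr^M_k\iso\gr^M_{-k}$ for $k\geq0$.

$(3)$ If the SNCD is empty and $E$ is unramified, the hypotheses of $(2)$ hold and
$(\Ac(X/S,E),M)$ is the filtered complex of \cite{N1}.
\end{theo}

For ramified coefficients $M$ need not be a weight filtration, even when $E$ is pure at
every log point; see (\ref{ex}). Our main result constructs the weight filtration for all
$F$-isocrystals. Let $\kappa$ be finite, $\cV=\cW:=W(\kappa)$ and $\pi=p$. We extend
coefficients to $\overline K$ and measure weights by a fixed embedding
$\overline K\subset{\mathbb C}$. For a set $I$ of components of $\oX$ and of the SNCD,
containing at least one component of $\oX$, let $Z_I$ be their intersection, with the
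divisor cut out by the other components. For a log $F$-isocrystal $V$ on $Z_I$, we define
in \S5 its intersection complex ${\mathbb{IC}}_I(V)$, with cohomology $IH^*(Z_I,V)$.

\begin{theo}[{\bf Weight filtration and $E_2$-degeneration}]\label{B}
Let $S$ be the log point over $\cW$. Let $X/S_1$ be an SNCL scheme with an SNCD, and
assume that the components of $\oX$ are projective. Let $E$ be any locally free
$F$-isocrystal on $X/S$.

$(1)$ The complex $\Ac(X/S,E)$ has a canonical finite filtration $(P_k)_{k\in{\mathbb R}}$,
functorial in $E$, such that
\[
\gr^P_k\Ac(X/S,E)=\bigoplus_I{\mathbb{IC}}_I(E_{I,k})[1-|I|],
\]
where $E_{I,k}$ is a log $F$-isocrystal on $Z_I$, pure of weight $k+|I|-1$.

$(2)$ The $i$-th cohomology group of $\gr^P_k\Ac(X/S,E)$ is pure of weight $i+k$, and the
spectral sequence of $(P_k)_{k\in{\mathbb Z}}$ degenerates at $E_2$. When the jumps of $P$
are integers, this spectral sequence is
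\[
E_1^{-k,i+k}=\bigoplus_I IH^{i+1-|I|}(Z_I,E_{I,k})\Longrightarrow H^i((X/S)_{\rm conv},E).
\]

$(3)$ If $E$ comes from an $F$-isocrystal on $X/\oS$, then $N(P_k)\subset P_{k-2}$.
If the SNCD is empty and $E$ comes from an $F$-isocrystal on $\oX$ which is pure of weight
$w$, then $P_{w+k}=M_k$.
\end{theo}

\begin{theo}[{\bf The case of families}]\label{C}
Let $S$ be the product of the log point $S^0$ over $\cW$ and a smooth formal $\cW$-scheme.
Let $X/S_1$ be an SNCL scheme with a relative SNCD whose components are projective over
$\oS_1$. Let $E$ be a locally free $F$-isocrystal on $X/S^0$ which is mixed in the sense of
{\rm(\ref{mixed})}. Then the conclusions of {\rm(\ref{B})} hold for $X/S$, with cohomology
sheaves on $\oS$ and with weights taken at closed points. In $(3)$, read $X/\cW$ for $X/\oS$.
\end{theo}

Theorem \ref{A} contains the construction of \cite{N1} over every base. In (\ref{B}) and
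(\ref{C}) we need a finite residue field and projective components, whereas for the
trivial coefficient \cite{N1} needs only properness. We do not prove the monodromy-weight
conjecture \cite[(13.5)]{N1}.

The closest earlier results are the following. A horizontal divisor is treated in
\cite{N3}, with $E_2$-degeneration for the trivial coefficient. Yamada \cite{Ya} studies
weights of unipotent log $F$-isocrystals. Abe and Caro \cite{AC} developed weights for
arithmetic ${\mathcal D}$-modules, and Liu \cite{Li} used nearby cycles of such modules to
construct the weight spectral sequence of a semistable scheme over $\kappa[[t]]$. That
approach requires a smoothing. The idea of regarding the nearby cycles of a log scheme as
a ${\mathcal D}$-module, without a smoothing, is in Tsuji's work \cite{Ts} on connections
in characteristic $p$.

Our methods have classical models. The category $\Perv(X)$ imitates the description of
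perverse sheaves in \cite{GGM}. The local form of $\Psi(E)$ is that of Kashiwara and
M.~Saito (\cite[\S3]{Sa}), and the intersection complexes are those of \cite{CKS} and
\cite{KK}. The key step (\ref{gab}) is an analogue of Gabber's purity theorem
(\cite[\S5.3]{BBD}; see \cite{AC} for arithmetic ${\mathcal D}$-modules). We prove it
inside $\Perv(X)$, using Beilinson's device of two hyperplane sections \cite[\S3]{Be} and
the tensor power argument of Deligne \cite[(1.8.1)]{De} and Gabber (\cite[\S5]{BB}).

In \S2 and \S3 we define $\Perv(X)$ and $\DRc$. In \S4 we prove (\ref{A}). In \S5 we
construct an exact functor on perverse objects, and in \S6 we use it to prove purity.
In \S7 we prove (\ref{B}) and (\ref{C}).

\bigskip\noindent
{\bf Notations.} (1) Schemes are separated and of finite type, and log structures are
Zariski. A small circle denotes the underlying (formal) scheme. We put $B:=\oS$ and
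$B_1:=\oS_1$.

(2) As in \cite[\S5]{N1}, $\overline S$ is the log formal affine line over $B$ in which
$S$ is defined by $t=0$. We put $\theta:=d\log t$.

(3) We write $I\lam$ for $I\cup\{\lam\}$. For commuting operators $N_\lam$ we write $N_I$
for $\prod_{\lam\in I}N_\lam$.

\section{Isocrystals on closed strata}

In this section we introduce the coefficients on the strata. We treat two kinds of log
schemes $X$ together. Each has closed subschemes $X_\lam$ indexed by a finite set
$\Lambda=\Lambda^v\amalg\Lambda^h$.

(a) $X$ is a {\it pair}, that is, a smooth $B_1$-scheme with a relative SNCD
$\bigcup_\lam X_\lam$. Here $\Lambda^v=\emptyset$.

(b) $X$ is an SNCL scheme with a relative SNCD over $S_1$. Locally it is strict and
\'etale over ${\rm Spec}\,{\mathcal O}_{S_1}[x_1,\dots,x_n]/(x_1\cdots x_a)$, with log
structure generated by $x_1,\dots,x_r$ and with $t=x_1\cdots x_a$. The nonempty $X_\lam$
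with $\lam\in\Lambda^v$ (resp.\ $\Lambda^h$) correspond bijectively to the loci $x_i=0$
with $i\leq a$ (resp.\ $a<i\leq r$).

For $I\subset\Lambda$ put $X_I=\bigcap_{\lam\in I}X_\lam$ and $I^v=I\cap\Lambda^v$.
Call $I$ {\it allowed} if we are in case (a) or if $I^v\neq\emptyset$. Then $X_I$ and its
divisors $X_{I\lam}$ $(\lam\notin I)$ form a pair $Z_I$. Let $U_I$ be the complement of
these divisors.

\begin{defi}
A {\it frame} on an open $U\subset X$ is an exact immersion of $U$ into a smooth formal
$B$-scheme $\cP$ with a relative SNCD $\bigcup_\lam\cP_\lam$, such that $\cP_\lam$ induces
$X_\lam$. In case (b) a frame includes a log smooth morphism $\cP\to\overline S$ extending
$U\to S_1$, with ${\rm div}(t)=\sum_{\lam\in\Lambda^v}\cP_\lam$. Morphisms of frames
respect all these data.
\end{defi}

Lifting local coordinates gives frames which cover $X$; we call them {\it standard}.
For a frame, let $Q$ be the tube of $U$ in $\cP$, and let $x_\lam$ be a local equation of
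$\cP_\lam$. Let $Q_I\subset Q$ be the zero locus of the $x_\lam$ with $\lam\in I$.
Let $\Om^\bul$ be the log de Rham complex of $Q/B_K$. Contraction with
$x_\lam\partial/\partial x_\lam$ defines an operator $\iota_\lam$ on $\Om^\bul|_{Q_\lam}$,
which is independent of coordinates and commutes with morphisms of frames.

Two frames have a product. It is obtained from the fiber product over $B$ in case (a), or
over $\overline S$ in case (b), by universally making the $x'_\lam/x_\lam$ units. Its
projections are strict and log smooth, hence smooth. The weak fibration theorem
\cite[(1.3.2)]{Ber} gives:
\[
\text{locally on $X$, the tube of the product is $Q\times(\text{an open unit polydisc})$.}
\tag{2.1.1}\label{fib}
\]

\begin{defi}
Let $I$ be allowed. An object $V$ of ${\mathcal I}_I(X)$ assigns to each frame a vector
bundle $V$ on $Q_I$ with an integrable connection $\nabla\colon V\to V\otimes\Om^1$. It
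assigns to each morphism $g$ of frames a horizontal isomorphism $g^*V\simeq V$, subject to
the cocycle condition. We require that each {\it residue} $N_\lam:=\iota_\lam\nabla$, an
endomorphism of $V|_{Q_{I\lam}}$, be nilpotent.
\end{defi}

Note that $\nabla$ involves $d\log x_\lam$ also for $\lam\in I$. The residues are
horizontal and commute. Cartan's formula reads
\[
\nabla\iota_\lam+\iota_\lam\nabla=N_\lam\quad\text{on }V\otimes\Om^\bul|_{Q_{I\lam}}.
\tag{2.2.1}\label{cartan}
\]
For a pair, ${\mathcal I}_\emptyset(X)$ is the category of locally free log convergent
isocrystals with nilpotent residues, described by stratifications (\cite[\S2.2]{S1}).

Pull-backs are defined as for isocrystals. Let $g\colon X'\to X$ be a log morphism, over an
endomorphism of $\overline S$ in case (b), with $g^*X_\lam=\sum_\mu m_{\lam\mu}X'_\mu$.
By log smoothness, $g$ lifts locally to the formal completions of frames, and two lifts
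define a morphism to the product frame. Suppose that each $\lam\in I$ has $m_{\lam\mu}>0$
for some $\mu\in I'$. Then the lifts send $Q'_{I'}$ to $Q_I$, and we obtain
\[
g^*\colon{\mathcal I}_I(X)\lo{\mathcal I}_{I'}(X'),\qquad
N_\mu=\textstyle\sum_\lam m_{\lam\mu}\,g^*N_\lam.\tag{2.2.2}\label{pull}
\]
The case $g={\rm id}$ shows that an object is the same as a descent datum on a covering
family of frames.

\begin{lemm}\label{desc}
$(1)$ Let $I\subset J$ be allowed. The objects of ${\mathcal I}_J(X)$ with $N_\lam=0$ for
all $\lam\in I$ form a category equivalent to ${\mathcal I}_{J\setminus I}(Z_I)$.

$(2)$ If $B={\rm Spf}\,\cV$, then kernels and cokernels of morphisms in ${\mathcal I}_I(X)$
are vector bundles. Thus ${\mathcal I}_I(X)$ is abelian, its objects have finite length,
and restrictions and pull-backs are exact.
\end{lemm}
\begin{proof}
(1) The intersection $\cP_I$, with its divisors $\cP_{I\lam}$, is a frame of $Z_I$. The
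condition on the residues says that $\nabla$ takes values in the log forms of this frame.
It remains to compare descent data. The morphism $(\cP\times\cP')_I\to\cP_I\times\cP'_I$
is a torsor under a torus. Its fiber coordinates are the $x'_\lam/x_\lam$ with $\lam\in I$,
subject in case (b) to the relation $t=t'$. On tubes it is therefore locally a polydisc
bundle. A horizontal morphism between two pull-backs is constant along the polydiscs, so
it descends uniquely.

(2) It suffices to consider a standard frame. Omitting the $d\log x_\lam$ $(\lam\in I)$
from $\nabla$ leaves an integrable log connection with nilpotent residues on the smooth
space $Q_I$. Morphisms of such connections have locally free kernels and cokernels by
\cite[Lemma 3.2.14]{K3}.
\end{proof}

\section{Convergent de Rham complexes of perverse objects}

In this section we define $\Perv(X)$ and realize it in the convergent topos.

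\begin{defi}
An object $\cF$ of $\Perv(X)$ consists of objects $\cF_I\in{\mathcal I}_I(X)$, with
$\cF_I=0$ if $I$ is not allowed, and morphisms
\[
c_\lam\colon\cF_I|_{X_{I\lam}}\lo\cF_{I\lam},\qquad
v_\lam\colon\cF_{I\lam}\lo\cF_I|_{X_{I\lam}}\qquad(\lam\notin I).
\]
We require that $c_\lam v_\lam=N_\lam$ and $v_\lam c_\lam=N_\lam$, and that operators with
different indices commute. Exactness is defined componentwise.
\end{defi}

An isocrystal $V$ on $Z_I$ with nilpotent residues gives two objects $j_{I!}V$ and
$j_{I*}V$. Both have components $V|_{X_J}$ for $J\supset I$, and zero otherwise. For
$\lam\notin I$ we put $(c_\lam,v_\lam)=(1,N_\lam)$ in $j_{I!}V$ and
$(c_\lam,v_\lam)=(N_\lam,1)$ in $j_{I*}V$. We omit $I$ when it is empty.

Fix a frame. Let $e_\lam$ be anticommuting symbols of degree $1$, let $e_I$ be their
products, and let $\partial_\lam=\partial/\partial e_\lam$. Put
\[
C(\cF)=\bigoplus_Ie_I\,\cF_I\otimes\Om^\bul,\qquad
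d=\nabla+\sum_\lam e_\lam c_\lam,\qquad
h_\lam=\iota_\lam-\partial_\lam v_\lam\colon C(\cF)\lo C(\cF)|_{Q_\lam}.
\]
Here $\nabla$ and $\iota_\lam$ anticommute with all $e_\mu$ and $\partial_\mu$. Then
$d^2=0$, and (\ref{cartan}) gives $dh_\lam+h_\lam d=N_\lam-N_\lam=0$. Hence
\[
\DR(\cF):=\bigcap_\lam\Ker(h_\lam)
\]
is a complex, functorial in $\cF$ and in the frame. Its terms $\DR^n(\cF)$ are coherent.
They are defined for any system of vector bundles $\cF_I$ on the $Q_I$ $(I\subset\Lambda)$
with commuting linear maps $v_\lam$.

In the next two lemmas $\Om^\bul$ may have log poles along {\it auxiliary} divisors. These
form an SNCD together with the $Q_\lam$, but carry no symbol $e$ and no operator $h$.
Let $\overline\Om{}^\bul_I\subset\Om^\bul|_{Q_I}$ be the common kernel of all $\iota_\lam$.
It consists of the forms on $Q_I$ with log poles only along the auxiliary divisors.

\begin{lemm}\label{fil}
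For a system $(\cF_I,v_\lam)$, filter $\DR^n(\cF)$ by the largest $|I|$ for which the
component $\omega_I$ is nonzero. The $m$-th graded piece is
$\bigoplus_{|I|=m}e_I\cF_I\otimes\overline\Om{}^{n-m}_I$.
Consequently $\DR^n(\cF)$ is exact in $\cF$ and flat over $B_K$.
\end{lemm}
\begin{proof}
The defining equations are $\iota_\lam\omega_I=0$ for $\lam\in I$, and
$\iota_\lam\omega_I=\rho_\lam:=\partial_\lam v_\lam\omega_{I\lam}$ for $\lam\notin I$.
So the top components are killed by all $\iota_\lam$.

Conversely, given such top components, we construct the others locally by descending
induction on $|I|$. The equations for the larger sets give $\iota_\mu\rho_\lam=0$ for
$\mu\in I\lam$, and $\iota_\mu\rho_\lam+\iota_\lam\rho_\mu=0$ for $\mu\notin I\lam$.
In coordinates write $\omega_I=\sum_{J\cap I=\emptyset}d\log x_J\wedge f_J$, where $f_J$
contains no $d\log x_\lam$. The equations prescribe $f_J$ on each divisor $x_\lam=0$ with
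$\lam\in J$. The relations above say that these values agree on pairwise intersections.
Since the divisors form a relative SNCD, $f_J$ exists.
\end{proof}

Put $\res:=\prod_\lam(1+e_\lam\iota_\lam)$. It sends a form to the family of its iterated
residues. By (\ref{cartan}),
\[
(\iota_\lam-\partial_\lam)\circ\res=0,\qquad
(\nabla+\textstyle\sum_\lam e_\lam N_\lam)\circ\res=\res\circ\nabla.\tag{3.2.1}\label{res}
\]

\begin{lemm}\label{std}
Let $X$ be a pair and $D=\sum_\lam Q_\lam$. Let $V$ be a vector bundle on $Q$ with an
integrable log connection. Then $\res\colon V\otimes\Om^\bul\to\DR(j_*V)$ is an
isomorphism, and the inclusion $V(-D)\otimes\Om^\bul\subset\DR(j_!V)$ is a
quasi-isomorphism.
\end{lemm}
\begin{proof}
In $\DR(j_*V)$ all components are determined by $\omega_\emptyset$, so the first claim
follows from (\ref{res}). For the second, filter both sides by the degree of forms.
By (\ref{fil}) the $a$-th graded piece of $\DR(j_!V)$ is the \v{C}ech complex
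$V\otimes(\overline\Om{}^a_\emptyset\to\bigoplus_\lam\overline\Om{}^a_\lam\to\cdots)$.
This resolves $V(-D)\otimes\Om^a$, as one checks on monomials (cf.\ \cite[(4.2.2)]{DI}).
\end{proof}

Say that $\cF$ is {\it supported on} $X_I$ if $\cF_J=0$ unless $J\supset I$. Then
$N_\lam=c_\lam v_\lam=0$ for $\lam\in I$. If $I$ is allowed, (\ref{desc}) identifies these
objects with those of $\Perv(Z_I)$, and the two de Rham complexes differ by the shift
$[-|I|]$.

We now linearize. Let $T$ be an enlargement of $\overset{\circ}{U}/B$, with subscheme of
definition $U_T$. Let $Q_T$ be the tube of $U_T$ in $T\times_B\cP$; it is open in
$T_K\times_{B_K}Q$. For a coherent sheaf $\cG$ on $Q$, let $L(\cG)(T)$ be the module of
sections over $Q_T$ of the pull-back of $\cG$. This is the linearization functor of
\cite[(3.0.5)]{N1}. It turns differential operators over $B_K$ into linear maps. For small
affine $T$ the space $Q_T$ is quasi-Stein. So $L$ preserves short exact sequences of
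coherent sheaves which are flat over $B_K$.

Choose a finite open covering of $X$ with \v{C}ech nerve $X_\bul$, and a simplicial frame
on $X_\bul$; for example, take products of standard frames. Let $\varrho$ be the
augmentation from the convergent topos of $\oX_\bul/B$ to that of $\oX/B$.

\begin{prop}\label{real}
The complex $\DRc(\cF):=R\varrho_*L(\DR(\cF))\in D^+(\KX)$ is independent of the choices.
A finite filtration of $\cF$ with graded pieces in $\Perv(X)$ gives a well-defined object
of ${\rm D}^+{\rm F}(\KX)$, whose graded pieces are the $\DRc(\gr\,\cF)$.
\end{prop}
\begin{proof}
By (\ref{fil}), $L\circ\DR$ is exact. Two choices are compared by refining the coverings
and forming the product of the frames. Refinement does not change the result, by Zariski
descent. By (\ref{fib}), passing to the product locally replaces $\DR(\cF)$ on $Q_T$ by
its completed tensor product with the de Rham complex of an open polydisc. Integration
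shows that this is a quasi-isomorphism, and the same holds for the graded pieces. Triple
products give transitivity.
\end{proof}

The projection of $L(\cG)$ to the Zariski topos is $R{\rm sp}_*\cG$
(\cite[\S2.3]{S1}; cf.\ \cite[(6.6)]{N1}). So the cohomology of $\DRc(\cF)$ is that of
$\DR(\cF)$ on $Q_\bul$. When $B={\rm Spf}\,\cV$ we denote it by $H^i(\cF)$.

\section{Convergent Steenbrink complexes with log coefficients}

In this section we define $\Psi(E)$ and prove (\ref{A}). Let $X$ be as in case (b), and let
$E$ be a locally free isocrystal on $X/S$. On a frame, $E$ is a vector bundle on
$Q^0:=\{t=0\}\subset Q$ with an integrable connection with values in
$\Om^1_{/S}:=(\Om^1|_{Q^0})/(\theta)$.

Let ${\mathcal D}\supset{\mathcal D}_{/S}$ be the enveloping algebras of the Lie algebroids
dual to $\Om^1|_{Q^0}$ and $\Om^1_{/S}$. Put
\[
\widetilde E:={\mathcal D}\otimes_{{\mathcal D}_{/S}}E.
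\]
This module has an integrable connection with values in $\Om^1$, and a filtration
$\widetilde E_{\leq j}$ by order. For any log vector field $\xi$ with $\theta(\xi)=1$, the
Poincar\'e--Birkhoff--Witt theorem gives $\xi^j\colon E\iso\gr_j\widetilde E$, independently
of $\xi$. The map $\gr_j\to\gr_{j+1}\otimes\Om^1$ induced by $\nabla$ is multiplication by
$\theta$. For a morphism $g$ of frames, the natural map
$\widetilde{g^*E}\to g^*\widetilde E$ is bijective on graded pieces, hence bijective.

If $\mu\in I^v$, then $\widetilde E|_{Q_I}$ is the polynomial module $E|_{Q_I}[N_\mu]$. The
operators $N_\lam-N_\mu$ $(\lam\in I^v)$ and $N_\lam$ $(\lam\in I\setminus I^v)$ preserve
$E|_{Q_I}$. These are the {\it residues} of $E$. From now on we assume them nilpotent.

\begin{defi}
Put $\Psi(E)_I:={\rm Coker}(N_{I^v}\colon\widetilde E|_{Q_I}\to\widetilde E|_{Q_I})$.
Let $c_\lam$ be induced by $N_\lam$, and let $v_\lam$ be induced by the identity.
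\end{defi}

The operator $N_{I^v}$ is a monic polynomial of degree $|I^v|$ in $N_\mu$, whose other
coefficients are nilpotent and commute. Hence $\Psi(E)_I$ is a vector bundle with nilpotent
residues, and $\Psi:=\Psi(E)$ is an object of $\Perv(X)$. By (\ref{res}) we have a morphism
of complexes $\res\colon\widetilde E\otimes\Om^\bul\to\DR(\Psi)$. Put $A:=\DR(\Psi)[1]$.
We obtain a morphism of complexes
\[
\alpha\colon E\otimes\Om^\bul_{/S}\lo A,\qquad\alpha(\omega)=\res(\theta\wedge\omega).
\]

\begin{proof}[Proof of {\rm(\ref{A})}]
(1) By \cite[(4.7)]{N1} and Zariski descent,
$R\epsilon_*(E)=R\varrho_*L(E\otimes\Om^\bul_{/S})$. So it suffices to show that
$L(\alpha)$ is a quasi-isomorphism on each frame.

Let $\Psi_{\leq j}$ be the image of $\widetilde E_{\leq j}$. It is stable under the
$v_\lam$. The component $\gr_j\Psi_I$ is $E|_{Q_I}$ if $|I^v|>j$, and zero otherwise.
Let $P_j\Om^n$ consist of the forms with at most $j$ log poles along the $Q_\lam$ with
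$\lam\in\Lambda^v$. By (\ref{fil}), the map $\res$ induces
\[
E\otimes(\Om^n/P_j\Om^n)\iso\DR^n(\gr_j\Psi).\tag{4.1.1}\label{grj}
\]
The differential $d$ raises the order by at most one. Hence
${\rm Fil}^aA^m:=\DR^{m+1}(\Psi_{\leq m-a})$ is a finite filtration by subcomplexes, and
$\alpha$ maps $E\otimes\Om^{\geq a}_{/S}$ into ${\rm Fil}^a$. By (\ref{grj}) the graded
piece vanishes for $a<0$. For $a\geq0$, the map $\gr^a(\alpha)$ together with the complex
$\gr^aA$ is the tensor product of $E$ with
\[
0\lo\Om^a_{/S}\overset{\theta}{\lo}\Om^{a+1}/P_0\overset{-\theta}{\lo}
\Om^{a+2}/P_1\overset{-\theta}{\lo}\cdots.
\]
The connection of $E$ no longer appears. This is Steenbrink's exact sequence
(\cite[\S4]{St}; see the end of the proof of \cite[(9.2)]{N1}). The horizontal coordinates
contribute only a tensor factor. All its terms are flat over $B_K$, so it remains exact
after applying $L$.

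(2) Let $\nabla_E$ be the given connection with values in $\Om^1$, and let $n_\lam$ be its
residues. The inclusion of $E$ in $(E[s],\nabla_E+s\theta)$ extends to a horizontal map
$\widetilde E\to E[s]$, which is bijective on graded pieces. Therefore
\[
\Psi_I=E|_{Q_I}[s]\Big/\prod_{\lam\in I^v}(s+n_\lam),\tag{4.1.2}\label{psi}
\]
and $N:=-s$ is a nilpotent endomorphism of $\Psi$. For $\omega\in E\otimes\Om^\bul$ with
image $\overline\omega$ in $E\otimes\Om^\bul_{/S}$, we have
$\res(\nabla_E\omega)=d\,\res(\omega)+N\alpha(\overline\omega)$. So
$\omega\mapsto(\alpha(\overline\omega),\res(\omega))$ is a morphism to the mapping fiber
${\rm MF}(N)$ of $N\colon A\to A$. It maps the sequence
\[
0\lo E\otimes\Om^\bul_{/S}[-1]\overset{\theta}{\lo}E\otimes\Om^\bul\lo
E\otimes\Om^\bul_{/S}\lo0
\]
to $0\to A[-1]\to{\rm MF}(N)\to A\to0$, by $\alpha$ on both ends. Thus $N$ induces the
boundary map, which is the monodromy operator of \cite[(13.1)]{N1}.

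If the cokernels of the $N^k$ are locally free, then $N$ locally has a Jordan normal form
on each $\Psi_I$. The subobjects $M_k=\sum_{j\geq\max\{0,-k\}}N^j\Ker(N^{k+2j+1})$ then
have locally free graded pieces, and $N^k\colon\gr^M_k\Psi\iso\gr^M_{-k}\Psi$. Now apply
(\ref{real}). If $B={\rm Spf}\,\cV$, the hypothesis holds by (\ref{desc}) (2).

(3) Here $\Psi_I=E[s]/s^{|I|}$ is graded by the powers of $s$. By (\ref{grj}),
$A=\bigoplus_j(-s)^jE\otimes\Om^{\bul+1}/P_j$, with differential $-\nabla_E+(-s)\theta$.
The summand $s^jE$ of $\Psi_I$ lies in $M_k$ exactly when $|I|\leq2j+k+1$. Hence $M_k$
equals $(P_{2j+k+1}+P_j)/P_j$ on the $j$-th summand of $A$. By \cite[(8.8)]{N1} and the
proof of \cite[(9.2)]{N1}, this is the filtered complex defined there.
\end{proof}

\section{Frobenius structures and vanishing theorems}

In this section we construct an exact functor on perverse objects and bound its weights.
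From now on $\kappa={\mathbb F}_q$, $\cV=\cW$ and $\pi=p$. The base is $B={\rm Spf}\,\cW$
unless we say otherwise. Let $F$ be the $q$-th power Frobenius, with $t\mapsto t^q$ on
$\overline S$. Objects have coefficients in a finite extension of $K$, enlarged when
necessary. The twist $(m)$ multiplies Frobenius by $q^{-m}$.

All $F$-isocrystals are locally free. Their residues are nilpotent, because the
characteristic polynomial of a residue is locally constant and $F^*$ multiplies residues
by $q$. An $F$-isocrystal on $Z_I$ is {\it pure of weight $w$} if it is so at every closed
point of $U_I$.

An {\it $F$-object} is an object of $\Perv(X)$ with isomorphisms $F^*\cF_I\simeq\cF_I$ for
which the maps $c_\lam\colon\cF_I\to\cF_{I\lam}$ and $v_\lam\colon\cF_{I\lam}\to\cF_I(-1)$
are equivariant. Since $\iota_\lam F^*=qF^*\iota_\lam$, Frobenius then acts on $H^i(\cF)$.
By (\ref{desc}), the $F$-objects form an abelian category in which every object has finite
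length. For an $F$-isocrystal $V$ on $Z_I$, we make $j_{I!}V$ and $j_{I*}V$ into
$F$-objects with components $V$ and $V(-|J\setminus I|)$ respectively. The maps
$N_{J\setminus I}$ define a morphism $j_{I!}V\to j_{I*}V$. Put
\[
\IC_I(V):={\rm Im}(j_{I!}V\to j_{I*}V),\qquad{\mathbb{IC}}_I(V):=\DRc(\IC_I(V))[|I|].
\]
Thus ${\mathbb{IC}}_I(V)$ comes from the complex of log forms with values in $V$ whose
residue along each $X_J$ takes values in $N_{J\setminus I}V$. If $V$ is pure of weight $w$,
we put
\[
\wt(\IC_I(V)):=w-|I|.
\]

\begin{lemm}\label{adj}
Let $\cF$ be an $F$-object with $\cF_{I\setminus\{\lam\}}=0$ for all $\lam\in I$. Then
$\cF_I$ is an $F$-isocrystal on $Z_I$,
\[
{\rm Hom}(j_{I!}V,\cF)={\rm Hom}(V,\cF_I),\qquad{\rm Hom}(\cF,j_{I*}V)={\rm Hom}(\cF_I,V),
\]
and $\IC_I(\cF_I)$ is a subquotient of $\cF$. Every simple $F$-object has the form
$\IC_I(V)$ with $V$ irreducible.
\end{lemm}
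\begin{proof}
On $\cF_I$ we have $N_\lam=c_\lam v_\lam=0$ for $\lam\in I$, so (\ref{desc}) applies. A map
$f$ on the $I$-components extends uniquely, by $c_{J\setminus I}f$ in the first case and by
$fv_{J\setminus I}$ in the second. The composite $j_{I!}\cF_I\to\cF\to j_{I*}\cF_I$ is the
canonical morphism. For a simple object, take $I$ minimal with $\cF_I\neq0$.
\end{proof}

The kernel and cokernel of $j_{I!}V\to j_{I*}V$ have only constituents $\IC_J(V')$ with
$J\supsetneq I$. This allows descending induction on $I$.

For the rest of this section let $Z$ be a projective pair of pure dimension $n$, with
divisor $D$ and complement $U$. For a locally free log isocrystal $G$ on $Z$, let
$H^i(Z,G)=H^i(Q_\bul,G\otimes\Om^\bul)$ be its log convergent cohomology. We use four known
results about an $F$-isocrystal $V$ on $Z$.

\smallskip
(R1) $H^i(Z,V)=H^i_{\rm rig}(U,V)$ (\cite[Theorem 2.4.4, Corollary 2.4.13]{S1}).

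(R2) The cup product pairing between $H^i_{\rm rig}(U,V)$ and
$H^{2n-i}_{{\rm rig},c}(U,V^\vee)$ is perfect (\cite[Theorem 1.2.3]{K1}).

(R3) If $V$ is pure of weight $w$, then $H^i_{{\rm rig},c}(U,V)$ has weights $\leq w+i$,
and $H^i_{\rm rig}(U,V)$ has weights $\geq w+i$ (\cite[Theorem 5.3.2]{K2}, \cite{AC}).

(R4) $V$ has a finite filtration by sub-$F$-isocrystals whose successive quotients are pure
of increasing weights. This holds for overconvergent $F$-isocrystals on $U$
(\cite{AC}, \cite{AE}, \cite[\S3.1]{K4}). It passes to $Z$ because restriction to $U$ is
fully faithful, with image stable under subobjects
(\cite[Theorem 6.4.5, Proposition 3.2.20]{K3}).

\begin{lemm}\label{cpt}
$H^i(Z,V(-D))=H^i_{{\rm rig},c}(U,V)$, compatibly with Frobenius and cup products.
\end{lemm}
\begin{proof}
Consider the mapping fiber of the restriction of $R\Gamma(Q_\bul,V\otimes\Om^\bul)$ to the
tube of $D$. It does not change if we replace $Q$ by $Q\setminus\bigcup Q_\lam$, which is a
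strict neighborhood of the tube of $U$. So it computes $H^*_{{\rm rig},c}(U,V)$. By
Mayer--Vietoris it is the total complex of the de Rham complexes on the tubes $]X_I[$ in
$\cP$, for $I\subset\Lambda$. On the other hand, $V(-D)\otimes\Om^\bul$ is resolved by the
$V\otimes\Om^\bul|_{Q_I}$. It therefore suffices to show that restriction from $]X_I[$ to
$Q_I$ is a quasi-isomorphism.

This is local, and by (\ref{fib}) we may use a standard frame. Then $]X_I[$ is the product
of $Q_I$ and an open polydisc with coordinates $x_\lam$ $(\lam\in I)$. There $V$ is
isomorphic to the pull-back of $V|_{Q_I}$, with $\nabla(x_\lam\partial/\partial x_\lam)$
equal to $x_\lam\partial/\partial x_\lam+N_\lam$ (\cite[Lemma 3.6.2, Theorem 3.3.4]{K3}, or
Dwork's trick). Since $N_\lam$ is nilpotent, this operator is bijective on multiples of
$x_\lam$. By Cartan's formula, setting the $x_\lam$ equal to zero one at a time does not
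change the cohomology. All the maps used respect Frobenius and products.
\end{proof}

\begin{lemm}\label{van}
Let $H$ be a smooth ample divisor such that $D+H$ is an SNCD, and let $Z^H$ be the pair
with divisor $D+H$.

$(1)$ $H^i(Z^H,G)=0$ for $i>n$ and every locally free log isocrystal $G$ on $Z$.

$(2)$ $H^i(Z^H,V(-H))=0$ for $i<n$ and every $F$-isocrystal $V$ on $Z$.
\end{lemm}
\begin{proof}
(1) For $m\geq1$ the residue of $G(mH)$ along $H$ is $-m$. By (\ref{cartan}) the de Rham
complex of $G(mH)/G((m-1)H)$ is acyclic. Hence $H^i(Z^H,G)=H^i(Z^H,G(mH))$.

Choose a $p$-torsion-free coherent log crystal ${\mathcal L}$ representing $G$. By the
comparison theorem \cite[Theorem 3.1.1]{S1}, the last group is the rational log crystalline
cohomology of ${\mathcal L}(mH)$. The integral complex has finitely generated cohomology,
and its derived reduction modulo $p$ is the log de Rham cohomology of
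$({\mathcal L}/p)(mH)$ (\cite[Theorem 1.15]{S2} and its proof). For $m\gg0$ the latter
vanishes in degrees $>n$, by Serre's vanishing theorem. Nakayama's lemma gives (1).

(2) Regard $H$ as a pair with divisor $D\cap H$. The complex of $V(-H)$ on $Z^H$ is the
kernel of the restriction from $Z$ to $H$. So we must show that
$r\colon H^i(Z,V)\to H^i(H,V)$ is injective for $i<n$ and bijective for $i<n-1$. This is
clear for $n\leq1$. For $n\geq2$ we may extend $\kappa$ and assume that $Z$, and hence $H$,
is geometrically connected.

The residue sequence along $H$ has a boundary map
\[
\gamma\colon H^{2n-i-2}(H,V^\vee(-D))\lo H^{2n-i}(Z,V^\vee(-D)).
\]
By (1), $\gamma$ is surjective for $i<n$ and bijective for $i<n-1$. In particular, for
trivial $V$ and $i=0$ it is an isomorphism of lines. Multiplication by forms with values in
$V$ maps the residue sequence for $V^\vee$ to that for the trivial coefficient. Hence
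$a\cup\gamma(b)=\pm\gamma(r(a)\cup b)$. By (R1), (R2) and (\ref{cpt}), $r$ is a nonzero
multiple of the transpose of $\gamma$.
\end{proof}

After extending $\kappa$, choose smooth ample divisors $H_1,H_2$ such that $D+H_1+H_2$ is
an SNCD. Use frames of this larger pair, with $H_1$ and $H_2$ as auxiliary divisors. For an
$F$-object $\cF$ on $Z$ put
\[
\Phi^i(\cF):=H^i(Q_\bul,\DR(\cF(-H_1))).
\]
Frobenius acts through $F^*{\mathcal O}(-H_1)\subset{\mathcal O}(-H_1)$. By (\ref{fil}),
short exact sequences give long exact sequences.

\begin{prop}\label{exact}
$\Phi^i=0$ for $i\neq n$, so $\Phi^n$ is exact. If $V$ is pure of weight $w$, then
$\Phi^n(j_!V)$ has weights $\leq w+n+1$.
\end{prop}
\begin{proof}
By (\ref{std}), $\Phi^*(j_!V)$ and $\Phi^*(j_*V)$ are the cohomology of $V(-D-H_1)$ and of
$V(-H_1)$ on the larger pair. The first vanishes in degrees $>n$ by (\ref{van}) (1) with
$H=H_2$. The second vanishes in degrees $<n$ by (\ref{van}) (2) with $H=H_1$. Applying this
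on $Z_I$ gives the same vanishing for $j_{I!}V$ and $j_{I*}V$. Now consider the exact
sequences
\begin{gather*}
\Phi^i(j_{I!}V)\lo\Phi^i(\IC_I(V))\lo\Phi^{i+1}(\Ker(j_{I!}V\to\IC_I(V))),\\
\Phi^{i-1}(j_{I*}V/\IC_I(V))\lo\Phi^i(\IC_I(V))\lo\Phi^i(j_{I*}V).
\end{gather*}
By descending induction on $I$ they give the vanishing for simple objects, and hence for
all objects. Finally, the residue along $H_2$ and (\ref{cpt}) give an exact sequence
\[
H^n_{{\rm rig},c}(U\setminus H_1,V)\lo\Phi^n(j_!V)\lo
H^{n-1}_{{\rm rig},c}((U\cap H_2)\setminus H_1,V)(-1).
\]
The bound follows from (R3).
\end{proof}

\section{Purity}

In this section we bound the weights of the constituents of $j_{I!}V$ and $j_{I*}V$, and
deduce the purity of intersection cohomology. If $Z_I$ is projective, every simple
$F$-object supported on $X_I$ has a weight, by (\ref{adj}) and (R4).

\begin{theo}[{\bf Weights of boundary constituents}]\label{gab}
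Let $Z_I$ be projective, let $V$ be a pure $F$-isocrystal on $Z_I$, and put
$k=\wt(\IC_I(V))$. The constituents of $\Ker(j_{I!}V\to\IC_I(V))$ have weights $\leq k-1$.
Those of $j_{I*}V/\IC_I(V)$ have weights $\geq k+1$.
\end{theo}
\begin{proof}
Replacing $X$ by a connected component $Z$ of $Z_I$ shifts all weights equally. So we may
assume that $I=\emptyset$ and that $V$ has weight $k$. There is an exact duality on
$F$-objects, given by
\[
\cF^*_J=\cF_J^\vee(-|J|),\qquad c^*_\lam={}^tv_\lam,\qquad v^*_\lam=-{}^tc_\lam.
\]
It sends $j_*V$ to $j_!V^\vee$, and $\IC_J(V')$ to $\IC_J(V'^\vee(-|J|))$. It thus changes
the signs of weights, and it suffices to prove the first assertion.

\smallskip
{\it Step 1. If $V'\neq0$ is pure and $\IC_J(V')$ is a subquotient of $j_!V$, then
$\wt(\IC_J(V'))\leq k+1$.}

We may extend $\kappa$. Cut $Z$ by $\dim Z_J$ general hyperplanes. Restriction is exact, and
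the section meets every component of $U_J$. So we may assume that $\dim Z=|J|$. Then $Z_J$
is finite and disjoint from $H_1\cup H_2$, whence $\Phi^{|J|}(\IC_J(V'))=H^0(Z_J,V')\neq0$.
By (\ref{exact}) this is a subquotient of $\Phi^{|J|}(j_!V)$. So $V'$ has weight
$\leq k+|J|+1$, as claimed.

\smallskip
The bound of Step 1 does not depend on the dimension. We improve it by tensor powers.

\smallskip
{\it Step 2. A filtration of the kernel.}

For $\Sigma\subset\Lambda$, the subbundles $\Ker(N_{J\cap\Sigma})\subset V|_{X_J}$ form a
subobject of $j_!V$. Let $V^\Sigma$ be the quotient. Then $V^\emptyset=j_!V$ and
$V^\Lambda=\IC_\emptyset(V)$. So it suffices to bound the weights of the constituents of
\[
\cR:=\Ker(V^\Sigma\lo V^{\Sigma\lam})\qquad(\lam\notin\Sigma).
\]
This object is supported on $X_\lam$, and $\cR_J=\Ker(N_\lam\mid V^\Sigma_J)$ for
$\lam\in J$.

\smallskip
{\it Step 3. Tensor powers.}

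Let $m\geq2$ and $[m]=\{1,\dots,m\}$. Let $Y$ be the blow-up of $Z^m$ along $(X_\lam)^m$,
with projections $g_a\colon Y\to Z$. It is a projective pair. Its divisors are the
exceptional divisor $Y_0$ and the strict transforms $Y_{(\mu,a)}$, for
$(\mu,a)\in\Lambda\times[m]$. We have
\[
g_a^*X_\lam=Y_0+Y_{(\lam,a)},\qquad g_a^*X_\mu=Y_{(\mu,a)}\quad(\mu\neq\lam).
\]
The $F$-isocrystal $V_m:=\bigotimes_ag_a^*V$ is pure of weight $mk$. By (\ref{pull}), its
residue $N_{(\mu,a)}$ is $N_\mu$ on the $a$-th factor, and $N_0$ is the sum of the $N_\lam$
on all factors.

For an $F$-object $\cG$ on $Z$ supported on $X_\lam$, define an $F$-object $\cG^{(m)}$ on $Y$
supported on $Y_0$ as follows. For an index set $J'\ni0$ put
\[
\cG^{(m)}_{J'}=\bigotimes_ag_a^*\cG_{J'_a},\qquad J'_a=\{\lam\}\cup\{\mu\mid(\mu,a)\in J'\}.
\]
For $\mu\neq\lam$, the operators $c_{(\mu,a)}$ and $v_{(\mu,a)}$ are $c_\mu$ and $v_\mu$ on
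the $a$-th factor. We put $c_{(\lam,a)}=1$ and $v_{(\lam,a)}=0$. The axioms hold because
$N_\lam=0$ on $\cG$. This construction preserves injections and surjections.

The image of a tensor product of maps is the tensor product of the images. Hence
\[
(V_m^{\Sigma\times[m]})_{J'}=\bigotimes_ag_a^*V^\Sigma_{J'_a}\qquad(0\in J').
\]
This contains $\cR^{(m)}_{J'}$, which is killed by $v_0=N_0$ and by
$v_{(\lam,a)}=N_{(\lam,a)}$. So $\cR^{(m)}$ is a subobject of the quotient
$V_m^{\Sigma\times[m]}$ of $j_!V_m$.

Let $\cS=\IC_J(V')$ be a constituent of $\cR$, with $V'$ of weight $w'$. Then $\lam\in J$,
and $\cS^{(m)}$ is a subquotient of $j_!V_m$. Put
$J_0=\{0\}\cup((J\setminus\{\lam\})\times[m])$. The object $\cS^{(m)}$ is supported on
$Y_{J_0}$. Its $J_0$-component $\bigotimes_ag_a^*V'$ is nonzero and pure of weight $mw'$.
By (\ref{adj}) and Step 1 on $Y$,
\[
mw'-1-m(|J|-1)\leq mk+1.
\]
Thus $\wt(\cS)=w'-|J|\leq k-1+2/m$. Let $m\to\infty$.
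\end{proof}

\begin{coro}\label{pure}
In the situation of {\rm(\ref{gab})}, $H^i(\IC_I(V))$ is finite-dimensional and pure of
weight $i+k$.
\end{coro}
\begin{proof}
By (\ref{std}), (\ref{cpt}) and (R1),
\[
H^i(j_{I!}V)=H^{i-|I|}_{{\rm rig},c}(U_I,V),\qquad H^i(j_{I*}V)=H^{i-|I|}_{\rm rig}(U_I,V).
\]
By (R3) these have weights $\leq i+k$ and $\geq i+k$ respectively. We use descending
induction on $I$. By (\ref{gab}), the group $H^{i+1}$ of the kernel has weights
$\leq(i+1)+(k-1)$, and the group $H^{i-1}$ of the cokernel has weights $\geq(i-1)+(k+1)$.
The two exact sequences in the proof of (\ref{exact}), with $H$ in place of $\Phi$, give
both bounds.
\end{proof}

\section{Weight filtrations and $E_2$-degeneration}

In this section we prove (\ref{B}) and (\ref{C}) together. Let $S$ and $X$ be as in
(\ref{C}); the case $\oS={\rm Spf}\,\cW$ is that of (\ref{B}). Since $\oS$ is smooth, $X$ is
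also an SNCL scheme with an SNCD over the log point of $\kappa$. We take $F$-objects with
respect to this structure. A frame of $X/S$ is a frame of $X/S^0$. So every $F$-object gives
a perverse object for $X/S$, by passing to the relative connection.

\begin{defi}\label{mixed}
An $F$-object $\cF$ is {\it mixed} if, for each $I$, every subquotient of $\cF_I$ which is an
$F$-isocrystal on $Z_I$ has a filtration as in (R4). An $F$-isocrystal $E$ on $X/S^0$ is
{\it mixed} if $\Psi(E)$ is mixed.
\end{defi}

Here the Frobenius structure on $\Psi(E)$ is as follows. The natural map
$\widetilde{F^*E}\to F^*\widetilde E$ is $q^j$ on $\gr_j$. It is therefore bijective, and
$\widetilde E$ has a Frobenius structure. We regard $\Psi(E)_I$ as a quotient of
$\widetilde E(1-|I|)$. Then $\Psi(E)$ is an $F$-object. Since $F^*\theta=q\theta$, the map
$\alpha$ of \S4 commutes with Frobenius.

If $\oS={\rm Spf}\,\cW$, then every $F$-object is mixed, by (R4).

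\begin{theo}\label{wf}
A mixed $F$-object $\cF$ has a unique finite increasing filtration
$(\cF_{\leq k})_{k\in{\mathbb R}}$ such that $\gr_k\cF=\bigoplus_I\IC_I(V_{I,k})$ with
$V_{I,k}$ pure of weight $k+|I|$. Morphisms of mixed $F$-objects are strictly compatible
with these filtrations.
\end{theo}
\begin{proof}
Every constituent of $\cF$ has a weight. Consider a subquotient $\cG$ of length two:
\[
0\lo\cS'\lo\cG\lo\cS\lo0,\qquad\cS=\IC_I(V),\quad\cS'=\IC_{I'}(V').
\]
We claim that it splits if $\wt(\cS')>\wt(\cS)$, and also if $\wt(\cS')=\wt(\cS)$ and
$I\neq I'$.

Suppose that $I'\not\subset I$. Then $\cG_I=V$ and $\cG_{I\setminus\{\lam\}}=0$ for
$\lam\in I$. By (\ref{adj}), the surjection $j_{I!}V\to\cS$ lifts to $\cG$. If $\cG$ does not
split, then $\cS'$ is a quotient of $\Ker(j_{I!}V\to\cS)$. Restrict to a closed fiber of
$X\to S_1$ on which $V'\neq0$. Its strata are projective, so (\ref{gab}) gives
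$\wt(\cS')\leq\wt(\cS)-1$. This contradicts our assumption. If $I\not\subset I'$, we argue in
the same way with a morphism $\cG\to j_{I'*}V'$.

Suppose that $I=I'$ and $\wt(\cS')>\wt(\cS)$. The filtration of $\cG_I$ given by
(\ref{mixed}) provides a section $V\to\cG_I$. The image of the corresponding morphism
$j_{I!}V\to\cG$ maps onto $\cS$ and does not contain $\cS'$. This proves the claim.

By the claim, we can exchange adjacent factors of a composition series until the weights
increase. This gives a filtration for which all constituents of $\gr_k\cF$ have weight $k$.
Uniqueness and strictness follow, since there is no nonzero morphism between objects without
a common constituent.

Inside $\gr_k\cF$, factors with different $I$ can be exchanged in either direction. So
$\gr_k\cF=\bigoplus_I\cG^I$, where all constituents of $\cG^I$ have the form $\IC_I(V)$. Let
$V_{I,k}$ be the $I$-component of $\cG^I$. The cokernel of $j_{I!}V_{I,k}\to\cG^I$ and the
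kernel of $\cG^I\to j_{I*}V_{I,k}$ have zero $I$-component, so they vanish. Hence
$\cG^I=\IC_I(V_{I,k})$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{B})} and {\rm(\ref{C})}]
(1) Put $P_k\Psi(E):=\Psi(E)_{\leq k-1}$ and $E_{I,k}:=V_{I,k-1}$, in the notation of
(\ref{wf}). Forming $\widetilde E$, and hence $\Psi(E)$, commutes with passing to the
connection relative to $\oS$, as one sees on graded pieces. Now apply (\ref{real}) to $X/S$.

(2) First let $\oS={\rm Spf}\,\cW$. By (\ref{pure}), the $i$-th cohomology of $\gr^P_k\Ac$ is
pure of weight $(i+1)+(k-1)=i+k$. So $E_1^{-k,i+k}=H^i(P_k/P_{k-1})$ has weights in the
interval $(i+k-1,i+k]$. The differential $d_r$ commutes with Frobenius, and its target has
weights in $(i+k-r,i+k-r+1]$. Hence $d_r=0$ for $r\geq2$.

In general we may assume that $B=\oS$ is affine. For an $F$-object $\cF$, let $Rf_*(\cF)$ be
the direct image on $B$ of $\DRc(\cF)$, formed for $X/S$. We claim that it is a perfect
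complex of ${\mathcal O}_B\otimes{\mathbb Q}$-modules, and that it commutes with derived base
change to the points of $B$ with values in Witt rings of finite fields. For $\cF=j_{I*}V$ it
is a shift of the relative log convergent cohomology of $V$ on $Z_I$, by (\ref{std}). This
agrees with log crystalline cohomology (\cite[(14.1)]{N1}), for which the claim is
\cite[Theorems 1.16 and 1.19]{S2}. If the claim holds for two terms of a short exact
sequence, it holds for the third. So it holds for all $\cF$, by descending induction on $I$.

Filtering the absolute complex $\DR(\cF)$ by the degree of forms coming from $B$ gives a
Gauss--Manin connection on $R^if_*(\cF)$, compatible with long exact sequences. Coherent
modules with a connection on the smooth space $B_K$ are locally free. Hence all terms $E_r$
are locally free, they commute with passage to the fibers above, and the $d_r$ are
horizontal. Purity at closed points and the vanishing of $d_r$ for $r\geq2$ now follow from
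the case of a point.

(3) In (\ref{psi}), Frobenius acts by $\varphi(es^j)=q^{|I|-1-j}\varphi(e)s^j$. So
$N\colon\Psi(E)\to\Psi(E)(-1)$ is a morphism of $F$-objects, and $N(P_k)\subset P_{k-2}$ by
(\ref{wf}). In the unramified case without SNCD, $c_\lam$ and $v_\lam$ vanish on
$\gr^M\Psi(E)$. The components of $\gr^M_k\Psi(E)$ are the $E|_{X_I}(-j-k)$ with
$|I|=2j+k+1$. The corresponding objects $\IC_I$ have weight $w+2j+2k-|I|=w+k-1$. By the
uniqueness in (\ref{wf}), $M_k=P_{w+k}$.
\end{proof}

We conclude by showing that the equality $P_{w+k}=M_k$ can fail for ramified pure
coefficients.

\begin{exem}\label{ex}
Let $q\geq4$. Let $X=X_1\cup X_2$ be an SNCL curve consisting of two projective lines, with
coordinates $z$ and $z'$, glued at four rational points $z_e\sim z'_e$. Let $\zeta$ be a
primitive cube root of unity, and let $\rho+\rho^{-1}=5$. Put
$(a_1,\dots,a_4)=(\zeta,\zeta^{-1},\rho,\rho^{-1})$. Since $\sum a_e=\sum a_e^{-1}=4$, the
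expressions
\[
m_1=t\prod_e(z-z_e)^{a_e-1},\qquad m_2=t\prod_e(z'-z'_e)^{a_e^{-1}-1}
\]
are sections of $M_X^{\rm gp}\otimes\overline K$ on $X_1$ and $X_2$. At the $e$-th node both
$m_1$ and $m_2^{a_e}$ have the class of $x_1x_2^{a_e}$. As $\kappa^*$ is torsion, they glue to
a section $m$ on the complement of the other three nodes. On this open set take the Kummer
extension of $\overline K(-1)$ by $\overline K$, with $\nabla u_1=u_0\,d\log m$ and
$\nabla u_0=0$. These four $F$-isocrystals glue, by the identity over $X_1$ and by rescaling
$u_0$ over $X_2$. Let $E$ be the symmetric square of the result.

At the $e$-th node the residues of $E$ are $n$ and $a_en$, where $n$ is a Jordan block of
size $3$. No $a_e$ is a negative rational number. So at every log point of $X$, the weight
filtration of $E$ is its monodromy filtration shifted by $2$.

At the first node, $(s+n)(s+\zeta n)$ divides $s^3+n^3=s^3$. Hence $N^3=0$ and $M_{-3}=0$ on
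$\Psi(E)_{\{1,2\}}$ there. The Frobenius eigenvalues on this space are $1,q,q,q^2,q^2,q^3$,
while those on the targets of $v_1$ and $v_2$ are $q,q^2,q^3$. So the eigenline of $1$ is a
subobject of $\Psi(E)$ of weight $-2$, and it lies in $P_{-1}$. Thus $P_{-1}\neq M_{-3}$.
\end{exem}

\end{document}
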